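\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dg}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\bM}{\mathbb M}\newcommand{\bS}{\mathbb S}\newcommand{\bG}{\mathbb G}
\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}\newcommand{\cW}{\mathcal W}\newcommand{\sA}{\mathscr A}
\newcommand{\tp}{\tilde\partial}\newcommand{\eps}{\varepsilon}

\title{Wavenumber-explicit stability of the UPML for electromagnetic scattering and a sharp condition for its edge element approximation}
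\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three-dimensional Maxwell scattering problems truncated by a uniaxial perfectly matched layer (UPML) and discretized by edge elements. For bounded measurable absorption of any strength, and for a layer of any thickness, the truncated problem inherits the stability constant of the scattering problem at high frequency. We also determine the exact exponential rate of the truncation error. The discrete problem behaves differently. It is governed by an angle $\Theta$ formed from the maxima and the jumps of the absorption. If $\Theta<\pi$, which includes every continuous piecewise polynomial profile, edge elements of any order $p$ satisfy the optimal preasymptotic error estimate on all fitted shape-regular meshes. For nontrapping scatterers the mesh condition is that $k^{2p+1}h^{2p}$ be small. If $\Theta>\pi$, there are fitted, quasi-uniform, shape-regular meshes on which the lowest-order method is unstable as $h\to0$. For the constant absorption $\sigma_0$, the threshold is $\sigma_0=\sqrt3$.
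\end{abstract}

\section{Introduction}

Electromagnetic scattering is commonly computed by enclosing the scatterer in a box, lining the box with a perfectly matched layer (PML), and applying edge elements. At large wavenumbers, it is essential to know how the stability and the accuracy of both approximations depend on the wavenumber and on the layer.

Let $D\subset\R^3$ be a bounded Lipschitz perfect conductor, possibly empty. Let $\eps_r,\mu_r$ be real symmetric, bounded, uniformly positive definite matrix functions, equal to the identity outside a compact set $\Sigma\supset\overline D$. For $U=(E,H)$ put $\cD U=(i\curl H,-i\curl E)$ and $\bM_r=\dg(\eps_r,\mu_r)$. Given $k\ge1$ and a compactly supported source $F\in L^2$, we consider
\begin{equation}\label{model}
\begin{gathered}
\cD U-k\bM_rU=F\ \text{ in }\R^3\setminus\overline D,\qquad E\times n=0\ \text{ on }\partial D,\\
H\times x-|x|E\to0\ \text{ as }|x|\to\infty .
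\end{gathered}
\end{equation}

The PML is due to B\'erenger \cite{Ber}, and its uniaxial (Cartesian) form to Sacks et al.\ \cite{Sacks}. For the Helmholtz equation in two dimensions, Wang and Zheng \cite{WZ} recently obtained the inf-sup constant $O(k^{-1})$ for starlike obstacles and a thick layer with piecewise constant absorption. Using piecewise $H^{1+s}$-regularity, $s<1$, they also derived error estimates for linear elements. Further results for this equation are in \cite{WD,LWY}. Averseng, Galkowski, and Spence \cite{AGS} proved exponential accuracy for general scatterers and smooth absorption.

For Maxwell's equations, Bramble and Pasciak \cite{BP12} analyzed sufficiently thick Cartesian layers at fixed $k$. The first wavenumber-explicit result is that of Oltman, Spence, Wunsch, and Zou \cite{OSWZ}. They assume that the absorption is $C^\infty$ and constant near the outer boundary, that $k$ is large, and that the scattering resolvent is polynomially bounded. The constant in their exponential rate is not specified. These assumptions exclude the piecewise constant and the polynomially graded profiles used in practice.

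For the discretization, Chaumont-Frelet, Galkowski, and Spence \cite{CGS} proved sharp preasymptotic estimates for edge elements when boundaries and interfaces are smooth, which covers radial PMLs. For the Helmholtz equation, high-order estimates on a box were obtained in \cite{LWY,Gal}. The general theory in \cite{Gal} requires a principal coefficient with positive definite real part and compatibility conditions at the outer boundary. We know of no wavenumber-explicit error estimate for edge elements with a UPML. Besides the corners and the crossing interfaces, there is a difficulty special to three dimensions. For the constant absorption $\sigma_0$, the arguments of the entries of the material tensor range over an interval of length $3\arctan\sigma_0$. When $\sigma_0>\sqrt3$ they lie in no half-plane, even locally, so the principal part is not coercive.

This paper shows that the loss of coercivity is harmless for the differential equation and can be fatal for its discretization. There are three main results.
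\begin{enumerate}
\item For arbitrary bounded measurable absorption, the UPML problem has the stability constant of \eqref{model}, provided that $k$ times this constant is small compared with $e^{k\Phi}$ (Theorem~\ref{thm:main}). Here $\Phi$ is explicit, and it is the exact decay rate of the truncation error (Theorem~\ref{thm:images}).
\item If the angle $\Theta$ in \eqref{Theta} is less than $\pi$, edge elements of every order satisfy the optimal preasymptotic estimate, with no grading of the mesh (Theorem~\ref{thm:fem}). For nontrapping scatterers and the lowest order, the error is $O(kh+k^3h^2)$.
\item If $\Theta>\pi$, this estimate is false for the lowest order, on some meshes as fine as one likes (Theorem~\ref{thm:unstable}).
\end{enumerate}
The main tool is a Fourier calculus along the stretched coordinate curves. It takes the place of the kernel estimates in \cite{WZ} and of the propagation of singularities in \cite{AGS,OSWZ}, and it uses no smoothness of the absorption. Several other ingredients are borrowed. Reflection across the outer faces appears in \cite{BP12,WZ,Gal}, a series of images in \cite{LLW}, and the reduction of the free Maxwell resolvent to a scalar one in \cite{OSWZ}. The duality argument with a smoothing operator comes from \cite{GS,CGS}, and test functions multiplied by a phase were used for radial layers in \cite{Halla}. Mesh-dependent instability is known for sign-changing coefficients \cite{BCC}. We have not found it reported for PMLs.

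Section~\ref{sec:upml} defines the UPML, and section~\ref{sec:torus} develops the calculus. Sections~\ref{sec:source} and~\ref{sec:obstacle} treat the source problem and the obstacle problem. Section~\ref{sec:fem} contains the error analysis, and section~\ref{sec:unstable} the unstable meshes.

\section{The uniaxial PML method}\label{sec:upml}

This section fixes the notation and states the truncated problem.

\subsection{Notations}
We write $(u,v)=\int u\cdot v$, without conjugation, and $\|\cdot\|$ for the $L^2$ norm and the associated operator norm. The energy norm is
\[
\tn v=\big(\|\curl v\|^2+k^2\|v\|^2\big)^{1/2}.
\]
Let $B_l=\prod_j(-l_j,l_j)\supset\Sigma$ and $B_L=\prod_j(-L_j,L_j)$ with $L_j>l_j$. Put $\Omega_l=B_l\setminus\overline D$ and $\Omega_L=B_L\setminus\overline D$.

We assume that \eqref{model} is uniquely solvable at the wavenumber considered. Its solution is denoted by $RF$, and
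\[
M_k:=\|R\|_{L^2(\Omega_l)\to L^2(\Omega_l)}<\infty .
\]
A cut-off plane wave supported in $B_l\setminus\Sigma$ shows that $M_k\ge c>0$. One has $M_k\le C$ for smooth nontrapping conductors \cite[Corollary 1.2]{OSWZ} and for the media in \cite{CMS}. In the absence of a scatterer we write $R_0$ for $R$.

\subsection{Uniaxial complex stretching}
Let $\sigma_j$ be even measurable functions on $(-L_j,L_j)$ such that
\[
0\le\sigma_j\le\sigma_0,\qquad \sigma_j=0\ \text{ on }(-l_j,l_j),\qquad \bar\sigma_j:=\int_0^{L_j}\sigma_j>0 .
\]
Extend $\sigma_j$ with period $2L_j$, and define
\[
\alpha_j=1+i\sigma_j,\qquad \tilde x_j=\int_0^{x_j}\alpha_j,\qquad \tp_j=\alpha_j^{-1}\partial_j,\qquad \tilde L_j=L_j+i\bar\sigma_j .
\]
Set $L=\max L_j$, $d=\min(L_j-l_j)$, $\bar\sigma=\min\bar\sigma_j$, $\tau=\bar\sigma/L$, and $\theta=\arctan\sigma_0$. Note that $d\ge\tau L/\sigma_0$. Through section~\ref{sec:obstacle}, the constants $c,C$ depend only on $B_l$, $\Sigma$, the bounds for $\eps_r,\mu_r$, and on $\sigma_0$ and $\tau$.

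Let $\rho(\zeta)=(\zeta\cdot\zeta)^{1/2}$, with the principal branch. The next lemma is standard (cf.\ \cite{WZ,AGS}).

\begin{lemma}\label{lem:rho}
Let $\zeta=a+ib$ with $0\ne a\in\R^3$ and $b_j=m_ja_j$, $0\le m_j\le\sigma_0$. Then $\rho$ is holomorphic near $\zeta$, $|\rho(\zeta)|^2\ge|a|^2\cos\theta$, and $\Im\rho(\zeta)\ge a\cdot b/|a|$.
\end{lemma}
\begin{proof}
Each $(1+im_j)^2$ has modulus at least $1$ and argument in $[0,2\theta]$, which gives the first two claims. The third follows from $\Re\rho\,\Im\rho=a\cdot b$ and $2(\Re\rho)^2=|\rho^2|+\Re\rho^2\le2|a|^2$.
\end{proof}

For $n\in\Z^3\setminus\{0\}$ and $x,y\in\overline{B_l}$, let
\[
\zeta_n(x,y)=\big((-1)^{n_j}x_j-y_j+2n_j\tilde L_j\big)_{j=1}^3,\qquad
\Phi:=\min_{n,x,y}\Im\rho(\zeta_n(x,y)).
\]
For $\zeta_n=a+ib$ we have $a\cdot b\ge4d\bar\sigma|n|^2$ and $|a|\le2|n|(L+|l|)$. Taking $x=y=0$ and $|n|=1$ gives an upper bound for $\Phi$. Hence
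\begin{equation}\label{Phi}
\Im\rho(\zeta_n)\ge\frac{2d\bar\sigma}{L+|l|}|n|\ge cL|n|,\qquad
\frac{2d\bar\sigma}{L+|l|}\le\Phi\le2\bar\sigma .
\end{equation}

\subsection{The UPML formulations}
Put $\bS=\dg(\alpha_1,\alpha_2,\alpha_3)$, $J=\det\bS$, and $\Lambda=J\bS^{-2}$. Let $\eps=\eps_r$ and $\mu=\mu_r$ in $\Omega_l$, let $\eps=\mu=\Lambda$ in the layer, and let $\bM=\dg(\eps,\mu)$. The truncated problem is
\begin{equation}\label{pml}
\cD\hat U-k\bM\hat U=F,\qquad \hat U=(\hat E,\hat H)\in H_0(\curl;\Omega_L)\times H(\curl;\Omega_L).
\end{equation}
Its solution operator is denoted by $\hat R$, and by $\hat R_0$ when there is no scatterer. For $F=(F_1,F_2)$, eliminating $\hat H=-k^{-1}\mu^{-1}(i\curl\hat E+F_2)$ gives
\begin{equation}\label{weak}
\sA(\hat E,v)=k(F_1,v)+i(\mu^{-1}F_2,\curl v)\qquad\forall\,v\in H_0(\curl;\Omega_L),
\end{equation}
where $\sA(u,v)=(\mu^{-1}\curl u,\curl v)-k^2(\eps u,v)$. Let $\gamma_L$ be the inf-sup constant of $\sA$ on $H_0(\curl;\Omega_L)$ in the norm $\tn\cdot$.

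Let $\tilde\cD$, $\tilde\nabla$, $\widetilde\curl$, $\widetilde\Div$ be obtained by replacing $\partial_j$ with $\tp_j$. Then
\begin{equation}\label{conj}
\Lambda^{-1}\cD\,\bS=\bS\tilde\cD,\qquad \Div(\Lambda\bS v)=J\,\widetilde\Div\,v,
\end{equation}
where $3\times3$ matrices act on $E$ and $H$ separately. These identities define the stretched operators on $L^2$ fields, and $\tilde\cD$ is closed.

\section{Useful estimates for the stretched Laplacian}\label{sec:torus}

In this section we study $\cL=-\sum_j\tp_j^2$ on the torus $\T=\prod_j\R/4L_j\Z$. In the proofs we rescale so that $L=1$. Then $c\le L_j\le1$ and $\arctan\tau\le\arg\tilde L_j\le\theta$.

For $n\in\Z^3$ let $\xi_j=\pi n_j/(2\tilde L_j)$ and $e_n(x)=e^{i\xi\cdot\tilde x}$. Then $\tp_je_n=i\xi_je_n$, and $\int_\T e_ne_{-m}J=0$ for $n\ne m$. Finite linear combinations of the $e_n$ will be called \emph{polynomials}. The map $x_j\mapsto e^{i\pi\tilde x_j/(2\tilde L_j)}$ parametrizes a Jordan curve around $0$, and Laurent polynomials are uniformly dense on such a curve by Walsh's theorem. So polynomials are dense in $L^2(\T)$, and an $L^2$ function $f$ is determined by its coefficients $\int_\T fe_{-n}J$.

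Functions of the $\tp_j$ are defined on polynomials as multipliers, and are extended by density when they are bounded. For example, $\cL$ is the multiplier $\xi\cdot\xi$.

\subsection{An equivalent norm in one dimension}
Fix one direction and drop the index $j$. Let $P=4\tilde L$. The curve $\cC=\{\tilde x:x\in\R\}$ is invariant under $z\mapsto z+P$ and $z\mapsto-z$. It is the graph of a nondecreasing function onto $\R$, with slope at most $\sigma_0$. Let $\cO_\pm$ be the regions above and below $\cC$, and let $\omega(z)=\dist(z,\cC)$. For $f=\sum c_ne_n$ define
\[
F_\pm(z)=\sum_{\pm n>0}c_ne^{2\pi inz/P},\qquad
[F_\pm]^2=\int_{\cO_\pm/P\Z}|F_\pm'(z)|^2\omega(z)\,dA(z).
\]

We use two classical facts about a bounded Lipschitz domain $\cW\subset\mathbb C$ containing $0$. First, the boundary value of the Cauchy integral is a bounded operator on $L^2(\partial\cW)$ \cite{CMM}. Second, if $\varphi$ is holomorphic near $\overline\cW$ and $\varphi(0)=0$, then \cite{Dah,Ken}
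\begin{equation}\label{area}
\int_{\partial\cW}|\varphi|^2\asymp\int_\cW|\varphi'(w)|^2\dist(w,\partial\cW)\,dA(w).
\end{equation}
The constants depend only on the Lipschitz character of $\cW$, its diameter, and $\dist(0,\partial\cW)$.

\begin{lemma}\label{lem:norm}
Every polynomial satisfies $\|f\|^2\asymp|c_0|^2+[F_+]^2+[F_-]^2$.
\end{lemma}
\begin{proof}
Since $|\arg(\alpha/P)|\le\theta$, the curve $\cC/P$ is the graph of a $1$-periodic function with slope at most $\sigma_0$ in modulus, and it passes through $0$. Hence $w=e^{2\pi iz/P}$ maps $\cO_+/P\Z$ onto $\cW\setminus\{0\}$, where $\cW$ is a starlike Lipschitz domain with constants controlled by $\sigma_0$.

In the variable $w$, the Cauchy integral of $f$ is $c_0+F_+$. Since also $|c_0|\le C\|f\|$, we get $\|f\|\asymp|c_0|+\|F_+(\tilde x)\|+\|F_-(\tilde x)\|$.

Write $F_+(z)=\varphi(w)$, so that $|F_+'|^2dA(z)=|\varphi'|^2dA(w)$. Outside a small disc around $w=0$ we have $\omega(z)\asymp\dist(w,\partial\cW)$. Inside it $\omega(z)\asymp\log(1/|w|)$, which is integrable, and there $|\varphi'|^2$ is bounded by its integral over a slightly larger disc. So \eqref{area} gives $\|F_+(\tilde x)\|\asymp[F_+]$. The symmetry $z\mapsto-z$ gives the same for $F_-$.
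\end{proof}

\subsection{Estimates of the one-dimensional propagators}
Let $\beta=e^{i\theta}$.

\begin{lemma}\label{lem:1d}
In one dimension, for all polynomials $f$,
\[
\sup_{t>0}\big(\|e^{-it\cL}f\|+\|e^{-t\beta\cL}f\|\big)
+\Big(\int_0^\infty\|\tp e^{-t\beta\cL}f\|^2dt\Big)^{1/2}\le C\|f\|.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:norm} and symmetry, we may assume $f=F(\tilde x)$ with $F=F_+$. Its frequencies $\xi=2\pi n/P$ lie in the open fourth quadrant. If $\theta\le\arg w\le\pi$, then $\cO_++w\subset\cO_+$, and therefore
\begin{equation}\label{mono}
\omega(z+w)\ge\omega(z)\qquad(z\in\cO_+).
\end{equation}

Let $K_t(r)=(4\pi it)^{-1/2}e^{ir^2/4t}$. In the Gaussian integral
\[
e^{-it\xi^2}=\int_{e^{i\pi/4}\R}K_t(w)e^{-i\xi w}dw,
\]
rotate one half-line to $\R_+$ and the other to $-i\R_+$. This is allowed because $\Im\xi<0<\Re\xi$. We obtain
\begin{equation}\label{causal}
(e^{-it\cL}F)(z)=\int_0^\infty K_t(r)F(z-r)\,dr+\int_0^\infty\overline{K_t(r)}F(z+ir)\,dr .
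\end{equation}
Both integrals converge absolutely, and they commute with $d/dz$.

Fresnel integrals over intervals are uniformly bounded. So convolution with $K_t1_{(0,r_0)}$ is bounded on $L^2(\R)$, uniformly in $t$ and $r_0$. Because this convolution is one-sided, it has the same bound on $L^2(-\infty,a)$ for every $a$. Integrating over level sets, it has the same bound on $L^2(w\,dx)$ for every nonincreasing weight $w\ge0$. By Fatou's lemma we may let $r_0\to\infty$.

Now take $\cO_+\cap\{0<\Im z<\Im P\}$ as a fundamental domain. Its horizontal sections are half-lines $(-\infty,a)$, on which $\omega$ is nonincreasing by \eqref{mono}. Hence the first term of \eqref{causal} has $[\,\cdot\,]$-norm at most $C[F]$. For the second term use $\cO_+\cap\{0<\Re z<\Re P\}$. Its vertical sections are half-lines $(a,\infty)$, on which $\omega$ is nondecreasing, and the same argument applies. This bounds $e^{-it\cL}$.

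Next let $\eta=(\pi/2-\theta)/4$, and let $\Gamma_0$ consist of the two rays from $i$ with directions $e^{i(\pi-\eta)}$ and $e^{i(\theta+\eta)}$, oriented from left to right. The function $g(w)=(4\pi\beta)^{-1/2}e^{-w^2/4\beta}$ has Gaussian decay on $\Gamma_0$, and
\[
(e^{-t\beta\cL}F)(z)=\int_{\Gamma_0}g(w)F(z+\sqrt t\,w)\,dw .
\]
On $\Gamma_0$ we have $|w|\ge1$ and $\theta+\eta\le\arg w\le\pi-\eta$. By \eqref{mono}, $[F(\cdot+\sqrt t\,w)]\le[F]$, which bounds $e^{-t\beta\cL}$. Moreover, $(x,r)\mapsto\tilde x+rw$, $r>0$, is injective into $\cO_+$, its Jacobian is at least $\sin\eta$, and $\omega(\tilde x+rw)\ge r\sin\eta$. Thus
\[
\int_0^\infty\|F'(\tilde x+\sqrt t\,w)\|^2dt=2\int_0^\infty\|F'(\tilde x+rw)\|^2r\,dr\le C[F]^2 .
\]
Minkowski's inequality gives the last estimate.
\end{proof}

\subsection{Resolvent estimates}
On $\T$, the operators $e^{-it\cL}$ and $e^{-t\beta\cL}$ are tensor products of the one-dimensional ones. They are therefore uniformly bounded for $t>0$.

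\begin{theorem}\label{thm:torus}
For polynomials $u$, $\lambda>0$, $\Im\kappa^2>0$, and $k\ge1$,
\begin{gather}
\sum_{|\nu|\le2}\lambda^{2-|\nu|}\|\tp^\nu u\|\le C\|(\cL+\bar\beta\lambda^2)u\|,\label{riesz}\\
\|(\cL-\kappa^2)^{-1}\|\le\frac C{\Im\kappa^2},\qquad \|(\cL-k^2)^{-1}\|\le\frac{CL}k .\label{res}
\end{gather}
\end{theorem}
\begin{proof}
With $f=(\cL+\bar\beta\lambda^2)u$ we have $u=\beta\int_0^\infty e^{-t\lambda^2}e^{-t\beta\cL}f\,dt$. Lemma~\ref{lem:1d} and Fubini's theorem give $\int_0^\infty\|\tp_je^{-t\beta\cL}f\|^2dt\le C\|f\|^2$. The terms with $|\nu|\le1$ follow at once. For a polynomial $g$, integration by parts gives
\[
(J\tp_i\tp_ju,g)=-\beta\int_0^\infty e^{-t\lambda^2}\big(J\tp_je^{-t\beta\cL/2}f,\ \tp_ie^{-t\beta\cL/2}g\big)\,dt .
\]
This is bounded by $C\|f\|\|g\|$, which proves \eqref{riesz}. The first bound in \eqref{res} follows from $(\cL-\kappa^2)^{-1}=i\int_0^\infty e^{it\kappa^2}e^{-it\cL}dt$.

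For the second bound, recall that after rescaling $L=1$ and $k\ge c$. Let $\eta_0=\arctan\tau$. If $0\le\arg t\le\eta_0$, then $\arg(t\xi_j^2)\in[-2\theta,-\eta_0]$, so $|e^{-it\xi\cdot\xi}|\le e^{-c|t||n|^2}$. The projection onto $e_n$ has norm at most $Ce^{C|n|}$. Summing over $n$ gives $\|e^{-it\cL}\|\le Ce^{A_0/|t|}$ in this sector.

Fix polynomials $f,g$ and put $A=A_0/\sin\eta_0$. The function
\[
w\mapsto e^{-iAw}(e^{-i\cL/w}f,g)
\]
is bounded and holomorphic for $-\eta_0<\arg w<0$, and continuous up to the boundary. On both edges it is bounded by $C\|f\|\|g\|$. The Phragm\'en--Lindel\"of principle yields
\[
\|e^{-it\cL}\|\le Ce^{A\Im t/|t|^2},\qquad 0\le\arg t\le\eta_0 .
\]
Let $t_0=\sqrt{2A}/k$. On polynomials, $(\cL-k^2)^{-1}=i\int e^{itk^2}e^{-it\cL}dt$, where the path is $[0,t_0]$ followed by the ray $t_0+e^{i\eta_0}\R_+$. The segment contributes $C/k$. On the ray the integrand has norm at most $Ce^{-k^2\Im t/2}$, so the ray contributes $C/k^2$. Undoing the scaling finishes the proof.
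\end{proof}

\section{Wavenumber-explicit stability for the truncated source problem}\label{sec:source}

Here there is no scatterer, so $\Omega_L=B_L$ and $\eps=\mu=\Lambda$.

\subsection{Well-posedness}
For $n\in\Z^3$ let $G_n=\dg((-1)^{n_j})$ and $g_nx=G_nx+(2n_jL_j)_j$. The maps $g_n$ form the group generated by the reflections in the faces of $B_L$. They act on fields by
\[
(\mathcal G_nU)(x)=\big(\det(G_n)\,G_nE(g_nx),\ G_nH(g_nx)\big).
\]
This action commutes with $\cD$, $\bS$, and $\tilde\cD$. Restriction to $B_L$ identifies the invariant fields in $H(\curl;\T)^2$ with $H_0(\curl;B_L)\times H(\curl;B_L)$.

\begin{theorem}\label{thm:empty}
For every $k\ge1$, problem \eqref{pml} without a scatterer is uniquely solvable, and $\|\hat R_0\|\le CL$. If $k$ is replaced by $\kappa$ with $0<\arg\kappa<\pi/2$, the solution operator has norm at most $C|\kappa|/\Im\kappa^2$.
\end{theorem}
\begin{proof}
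Since $\tilde\cD^2=\cL+\tilde\nabla\widetilde\Div$ and $\tilde\cD\tilde\nabla=0$, on polynomials we have
\begin{equation}\label{inverse}
(\tilde\cD-\kappa)^{-1}=\big(\tilde\cD+\kappa+\kappa^{-1}\tilde\nabla\widetilde\Div\big)(\cL-\kappa^2)^{-1}.
\end{equation}
By \eqref{riesz} with $\lambda=|\kappa|$, its norm is at most $C|\kappa|^{-1}(1+|\kappa|^2\|(\cL-\kappa^2)^{-1}\|)$. Now \eqref{res} gives the stated bounds. As $\tilde\cD$ is closed, $\tilde\cD-\kappa$ is onto $L^2(\T)^6$. It is injective because its symbol is invertible at every $\xi$. By uniqueness, its inverse preserves invariant fields. It remains to use \eqref{conj}.
\end{proof}

\subsection{The exact rate of the truncation error}
Let $\cE=\hat R_0-R_0$, regarded as an operator on $L^2(B_l)^6$.

\begin{theorem}\label{thm:images}
For $k\ge1$ we have $\|\cE\|\le Cke^{-k\Phi}$. Moreover,
\[
\limsup_{k\to\infty}k^{-1}\log\|\cE\|=-\Phi .
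\]
\end{theorem}
\begin{proof}
Away from the diagonal, the kernel of $R_0$ is $\bG(x-y)$, where
\[
\bG(\zeta)=\big(\cD_\zeta+k+k^{-1}\nabla_\zeta\Div_\zeta\big)\frac{e^{ik\rho(\zeta)}}{4\pi\rho(\zeta)}I_6 .
\]
Let $F\in C_0^\infty(B_l)^6$. Define $W=R_0F$ in $B_l$, and $W(x)=\int\bG(\tilde x-y)F(y)\,dy$ for $x\notin\operatorname{supp}F$. The two definitions agree where both apply. By Lemma~\ref{lem:rho} and the chain rule, $W$ is locally Lipschitz and $(\tilde\cD-k)W=F$ in $\R^3$. The same lemma and the periodicity of the $\sigma_j$ show that $W$ and $\nabla W$ decay exponentially.

Hence $\sum_n\mathcal G_nW$ converges to an invariant solution on $\T$. By uniqueness, it equals $\bS^{-1}\hat R_0F$ in $B_L$. So $\cE$ has the kernel
\[
\cE(x,y)=\sum_{n\ne0}\dg\big(\det(G_n)G_n,\,G_n\big)\,\bG(\zeta_n(x,y)).
\]
By Lemma~\ref{lem:rho}, $|\bG(\zeta_n)|\le Cke^{-k\Im\rho(\zeta_n)}$. By \eqref{Phi}, $\Im\rho(\zeta_n)\ge\Phi+cL|n|/2$ for all but a bounded number of $n$. This proves the upper bound.

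Suppose that $\|\cE\|\le e^{-k\Psi}$ for some $\Psi>\Phi$ and all large $k$. The kernel solves the Helmholtz equation in $x$ and in $y$. Mean values over balls of radius $1/k$ therefore give $|\cE(x,y)|\le Ck^3e^{-k\Psi}$ at fixed $x,y\in B_l$, for large $k$.

The polynomials $\zeta_n\cdot\zeta_n$ in $(x,y)$ are distinct, since their terms of degree one determine $n$. So we can choose $x,y$ such that the numbers $\rho_n=\rho(\zeta_n)$ are distinct and $\min\Im\rho_n<\Psi$. Then
\[
k\cE(x,y)=\sum_{n\ne0}p_n(k)e^{ik\rho_n},
\]
where the $p_n$ are matrix polynomials of degree two. They are nonzero, because the leading coefficient has a block that is an invertible multiple of $I-\zeta_n\zeta_n^T/\rho_n^2$. Thus $\int_1^\infty e^{-ikz}k\cE(x,y)\,dk$ continues meromorphically with a pole at each $z=\rho_n$. But the assumed decay makes it holomorphic for $\Im z<\Psi$, a contradiction.
\end{proof}

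\section{Stability and error estimate for the truncated obstacle problem}\label{sec:obstacle}

We now restore the scatterer. Fix $\chi_0,\chi_1,\chi_2\in C_0^\infty(B_l)$, with $\chi_0=1$ near $\Sigma$ and $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$. The commutators $[\cD,\chi_j]$ are bounded multiplication operators.

By Green's formula, $\cD-\kappa\bM$ is symmetric on its domain for the pairing $(E,E')-(H,H')$. Hence it is injective whenever it is surjective.

\subsection{Inf-sup condition and error estimate of the PML solution}

\begin{theorem}\label{thm:main}
There is a constant $c_0>0$ with the following property. If $k\ge1$ and
\begin{equation}\label{cond}
kM_ke^{-k\Phi}\le c_0,
\end{equation}
then \eqref{pml} is uniquely solvable for every $F\in L^2(\Omega_L)^6$, and
\[
\tfrac12M_k\le\|\hat R\|\le CL^2M_k,\qquad \frac c{L^2kM_k}\le\gamma_L\le\frac C{kM_k}.
\]
If $F$ vanishes outside $\Omega_l$, then
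\begin{equation}\label{trunc}
\|RF-\hat RF\|_{L^2(\Omega_l)}\le CkM_k^2e^{-k\Phi}\|F\|.
\end{equation}
\end{theorem}
\begin{proof}
First let $F$ vanish outside $\Omega_l$. Put $W=RF$ and $g=(1-\chi_1)F-[\cD,\chi_1]W$. Then $\|g\|\le CM_k\|F\|$. The field $(1-\chi_1)W$ is an outgoing solution in free space with source $g$, so it equals $R_0g$. Define
\[
ZF=\chi_1W+(1-\chi_0)\hat R_0g,\qquad YF=[\cD,\chi_0]\cE g .
\]
Since $g$ and $R_0g$ vanish near $\operatorname{supp}\chi_0$, we have
\[
(\cD-k\bM)ZF=F-YF\ \text{ in }\Omega_L,\qquad ZF=W+(1-\chi_0)\cE g\ \text{ in }\Omega_l .
\]
By Theorems~\ref{thm:empty} and~\ref{thm:images}, $\|Z\|\le CLM_k$ and $\|Y\|\le CkM_ke^{-k\Phi}\le\frac12$. So $Z(I-Y)^{-1}F$ solves \eqref{pml}. In $\Omega_l$ it differs from $RF$ by at most $C(M_k\|\cE\|+M_k\|Y\|)\|F\|$, which is \eqref{trunc}.

For general $F$, subtract $(1-\chi_0)\hat R_0(1-\chi_1)F$ from the unknown. The remaining source is $\chi_1F+[\cD,\chi_0]\hat R_0(1-\chi_1)F$. It is supported in $B_l$, and its norm is at most $CL\|F\|$. This gives surjectivity, hence uniqueness, and the upper bound for $\|\hat R\|$. The lower bound follows from \eqref{trunc} when $c_0$ is small.

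Every functional on $H_0(\curl;\Omega_L)$ is of the form on the right of \eqref{weak}, with $\|F\|$ comparable to its norm. Together with the formula for $\hat H$, this gives $\gamma_L^{-1}\le C(1+k\|\hat R\|)$ and $k\|\hat R\|\le C(1+\gamma_L^{-1})$. Since $\gamma_L\le C$ and $k\|\hat R\|\ge c$, the bounds for $\gamma_L$ follow.
\end{proof}

For a fixed layer, however thin or weak, \eqref{cond} holds for large $k$ as soon as $\limsup k^{-1}\log M_k<\Phi$. Thus exponentially strong trapping is allowed. For fixed $k$, it holds for all large $L$ if $\tau$ stays bounded below.

\subsection{Complex wavenumbers}
Let $T=k^{-2}\eps^{-1}\curl\mu^{-1}\curl$, with domain
\[
\{u\in H_0(\curl;\Omega_L):\mu^{-1}\curl u\in H(\curl;\Omega_L)\}.
\]
It is symmetric for $\langle u,v\rangle:=(\eps u,v)$, and $\sA(u,v)=k^2\langle(T-1)u,v\rangle$. Under \eqref{cond}, taking $F=(k\eps g,0)$ in \eqref{pml} shows that
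\begin{equation}\label{T1}
\|(T-1)^{-1}\|\le CL^2kM_k .
\end{equation}

\begin{lemma}\label{lem:shift}
For each $\zeta$ with $\Im\zeta>0$ there are $k_\zeta$ and $C_\zeta$ such that, for $k\ge k_\zeta$, $T-\zeta$ is invertible and $\tn{(T-\zeta)^{-1}g}\le C_\zeta k\|g\|$.
\end{lemma}
\begin{proof}
Let $\kappa=k\sqrt\zeta$. Let $R_l$ be the inverse of $\cD-\kappa\bM_r$ on $H_0(\curl;\Omega_l)\times H(\curl;\Omega_l)$. By self-adjointness, $\|R_l\|\le C_\zeta/k$. By Theorem~\ref{thm:empty}, $\hat R_0$ at the wavenumber $\kappa$ has the same bound. Applying $\cD-\kappa\bM$ to
\[
\chi_2R_l\chi_1+(1-\chi_0)\hat R_0(1-\chi_1)
\]
gives the identity plus an operator of norm $O(1/k)$. So $\cD-\kappa\bM$ has an inverse of norm $O(1/k)$ for large $k$. Apply it to $(k^2\kappa^{-1}\eps g,0)$ and use $\curl E=i\kappa\mu H$.
\end{proof}

\section{The edge element method}\label{sec:fem}

From now on the layer and the scatterer are fixed and piecewise smooth, in the following sense. The boundary $\partial D$ is smooth. The matrices $\eps_r,\mu_r$ are smooth up to each side of finitely many disjoint smooth closed surfaces in $\Sigma\setminus\overline D$, and up to $\partial D$. Each $\sigma_j$ is smooth up to the endpoints on the intervals of a finite partition of $(-L_j,L_j)$. These surfaces and the planes through the break points cut $\Omega_L$ into a family $\cP_L$ of subdomains. The broken Sobolev spaces are denoted by $H^m(\cP_L)$.

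Constants may now depend on all these data, on the polynomial order, and on the shape regularity of the mesh, but not on $k$ or $h$.

Let $\theta_j=\sup\arg\alpha_j$, and let $\delta_j$ be the size of the largest jump of $\arg\alpha_j$. Define
\begin{equation}\label{Theta}
\Theta:=\max_{j\ne m}\,(2\theta_j+\delta_m).
\end{equation}
Continuous profiles always satisfy $\Theta<\pi$. If $\sigma_j=\sigma_0$ throughout the layer, as in \cite{WZ}, then $\Theta=3\arctan\sigma_0$, and $\Theta<\pi$ means $\sigma_0<\sqrt3$.

\subsection{Regularity result of the PML problem}
Let $\cN=\bM^{-1}\cD$, with the domain in \eqref{pml}. Call $(E,H)$ \emph{solenoidal} if $\Div(\eps E)=0$, $\Div(\mu H)=0$, and $\mu H\cdot n=0$ on $\partial\Omega_L$. Fields in the range of $\cN$ are solenoidal.

We use the following estimate on a smooth bounded domain with smooth disjoint interfaces and a real, positive definite, piecewise smooth matrix $a$ \cite{Web} (see also \cite{MW}). If $v\times n=0$ or $av\cdot n=0$ on the boundary, then in the broken norms
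\begin{equation}\label{weber}
\|v\|_{H^{m+1}}\le C\big(\|v\|+\|\curl v\|_{H^m}+\|\Div(av)\|_{H^m}\big).
\end{equation}
The next lemma shows that the corners and crossing interfaces of the layer cause no loss of piecewise regularity. It holds for every value of $\Theta$.

\begin{lemma}\label{lem:reg}
If $U$ is solenoidal and belongs to the domain of $\cN^m$, then
\[
\|U\|_{H^m(\cP_L)}\le C\sum_{j=0}^m\|\cN^jU\|.
\]
\end{lemma}
\begin{proof}
For a field $v$ on $\T$ with $v$, $\widetilde\curl\,v$, $\widetilde\Div\,v\in L^2$, comparison of coefficients gives
\[
v=(\cL+\bar\beta)^{-1}\big(\widetilde\curl\,(\widetilde\curl\,v)-\tilde\nabla(\widetilde\Div\,v)+\bar\beta v\big).
\]
Here the right side consists of bounded multipliers applied to these three functions. By \eqref{riesz}, the multipliers remain bounded after composition with $\tp_j$, and $\tp_j$ is closed. Hence
\begin{equation}\label{divcurl}
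\|\tp_jv\|\le C\big(\|v\|+\|\widetilde\curl\,v\|+\|\widetilde\Div\,v\|\big).
\end{equation}

Let $\chi=\chi_0$, and let $\tilde U$ be the invariant extension to $\T$ of $\bS^{-1}(1-\chi)U$. Define
\[
|U|_m=\|\chi U\|_{H^m(\cP_L)}+\sum_{|\nu|\le m}\|\tp^\nu\tilde U\|_{L^2(\T)} .
\]
The $\alpha_j$ are piecewise smooth, so $\|U\|_{H^m(\cP_L)}\le C|U|_m$.

Apply \eqref{weber} to the two components of $\chi U$, and \eqref{divcurl} to those of $\tp^\nu\tilde U$ for $|\nu|\le m$. By \eqref{conj}, the curls are given by $\cN U$ up to terms $\nabla\chi\times E$ and $\nabla\chi\times H$. The divergences are $\pm\nabla\chi\cdot E$ and $\pm\nabla\chi\cdot H$. No terms arise on $\partial B_L$, because the normal component of $E$ is extended evenly and that of $\mu H$ vanishes. The terms containing $\nabla\chi$ are supported in $B_l\setminus\Sigma$ and its images, where $|U|_m$ controls the ordinary $H^m$ norm. Therefore
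\[
|U|_{m+1}\le C\big(|U|_m+|\cN U|_m\big).
\]
Since $\cN U$ is solenoidal, the lemma follows by induction.
\end{proof}

\subsection{Finite element approximation}
Let $\mathcal T_h$ be a conforming mesh of possibly curved tetrahedra, fitted to $\cP_L$, with largest diameter $h$. Fix $p\ge1$. Shape regularity means that the element maps satisfy
\[
\|D^mF_K\|_{L^\infty}\le Ch_K^m\quad(1\le m\le p+1),\qquad \|(DF_K)^{-1}\|_{L^\infty}\le Ch_K^{-1}.
\]
As usual, the maps of neighboring elements agree on a common face up to an affine change of variables. Let $V_h\subset H_0(\curl;\Omega_L)$ be the mapped N\'ed\'elec space of the first kind and order $p$, where $p=1$ is the lowest order. The Galerkin approximation of $\hat E\in H_0(\curl;\Omega_L)$ is defined by
\begin{equation}\label{galerkin}
E_h\in V_h,\qquad \sA(\hat E-E_h,v_h)=0\quad\forall\,v_h\in V_h .
\end{equation}

We use the canonical interpolant $I_h$, its commuting property, and the usual inverse inequalities \cite{Hip,Monk}. For $1\le m\le p$, scaling to the reference element gives
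\begin{equation}\label{interp}
\begin{aligned}
\|v-I_hv\|_{L^2(K)}&\le Ch_K^m\big(\|v\|_{H^m(K)}+h_K\|\curl v\|_{H^m(K)}\big),\\
\|\curl(v-I_hv)\|_{L^2(K)}&\le Ch_K^m\|\curl v\|_{H^m(K)} .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:discrete}
Let $v_h\in V_h$. If $\psi$ is a fixed smooth function and $r=\psi v_h-I_h(\psi v_h)$, then
\begin{equation}\label{super}
\|r\|\le Ch\|v_h\|,\qquad\|\curl r\|\le C\|v_h\|.
\end{equation}
Moreover, $v_h=I_hz+n_h$, where $n_h\in V_h$, $\curl n_h=0$, $z\in H^1\cap H_0(\curl;\Omega_L)$, and
\begin{equation}\label{decomp}
\|z\|\le\|v_h\|,\qquad \|z\|_{H^1}+h^{-1}\|z-I_hz\|\le C\tn{v_h}.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{super}, apply \eqref{interp} with $m=1$ to $(\psi-\psi(x_K))v_h$, where $x_K\in K$, and use inverse inequalities.

Next write $v_h=z+\nabla q$ with $q\in H_0^1(\Omega_L)$ and $\Div z=0$. Since $B_L$ is convex and $\partial D$ is smooth, localization and \cite[Theorems 2.12 and 2.17]{ABDG} give $\|z\|_{H^1}\le C(\|z\|+\|\curl z\|)$. Because $\curl z=\curl v_h$, the commuting property gives $\curl I_hz=\curl v_h$. The bound for $z-I_hz$ follows from \eqref{interp} and an inverse inequality for $\curl v_h$.
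\end{proof}

\begin{lemma}\label{lem:phase}
If $\Theta<\pi$, there is a smooth real function $\phi$ on $\overline{B_L}$ such that
\[
\Re(e^{-i\phi}\eps v\cdot\bar v)\ge c|v|^2,\qquad \Re(e^{i\phi}\mu^{-1}v\cdot\bar v)\ge c|v|^2\qquad(v\in\mathbb C^3).
\]
\end{lemma}
\begin{proof}
The argument of $\Lambda_{ii}$ is $\psi_i=\sum_m\arg\alpha_m-2\arg\alpha_i$. Let $\{i,j,m\}=\{1,2,3\}$. As $|x-x'|\to0$,
\[
\psi_i(x)-\psi_j(x')\le2\theta_j+\delta_m+o(1),\qquad \psi_i(x)-\psi_i(x')\le\delta_1+\delta_2+\delta_3+o(1).
\]
Both bounds are at most $\Theta+o(1)$, since $\delta_j\le\theta_j$. So $\overline{B_L}$ has a finite open cover on each member of which all the $\psi_i$ lie in one interval of length less than $\pi$. Average the midpoints of these intervals with a partition of unity. The resulting $\phi$ satisfies $|\psi_i-\phi|\le\pi/2-c$. In $\Omega_l$ we have $\psi_i=0$, and $\eps,\mu$ are real and positive definite.
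\end{proof}

\subsection{Modified elliptic projection}
Following the idea of \cite{GS,CGS}, we make the problem stable by adding a smoothing term. As no self-adjoint operator is available, we use a rational function of $T$. Let
\[
Q=bT(T-i)^{-p-1},\qquad T^\sharp=T-1+Q^2,\qquad \sA^\sharp(u,v)=\sA(u,v)+k^2\langle Qu,Qv\rangle,
\]
where $b^2=-is(1-i)^{2p+2}$ and $s>0$ is small and fixed.

The zeros of the function $\lambda-1+b^2\lambda^2(\lambda-i)^{-2p-2}$ consist of $2p+2$ points near $i$ and one point $1+is+O(s^2)$. So its reciprocal is a proper rational function with all its poles in the upper half-plane. Partial fractions and Lemma~\ref{lem:shift} show that, for $k\ge k_0$,
\begin{equation}\label{sharp}
\|Q\|\le C,\qquad \tn{(T^\sharp)^{-1}g}+k\|T(T^\sharp)^{-1}g\|\le Ck\|g\|.
\end{equation}
The operator $Q$ is symmetric for $\langle\cdot,\cdot\rangle$ and commutes with the resolvents of $T$. It vanishes on curl-free elements of $H_0(\curl;\Omega_L)$. In the rest of this section $k\ge k_0$ and $kh\le1$.

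\begin{lemma}\label{lem:Q}
For $g\in L^2$, $\tn{Qg-I_hQg}\le Ck(kh)^p\|g\|$.
\end{lemma}
\begin{proof}
The field $U=(Qg,0)$ is solenoidal, and
\[
\cN^{2j}U=k^{2j}(T^jQg,0),\qquad \cN^{2j+1}U=k^{2j}(0,-i\mu^{-1}\curl T^jQg).
\]
Lemma~\ref{lem:shift} gives $\|\cN^mU\|\le Ck^m\|g\|$ for $m\le2p$, and $p+1\le2p$. Lemma~\ref{lem:reg}, applied to $U$ and $\cN U$, gives
\[
\|Qg\|_{H^p(\cP_L)}+k^{-1}\|\curl Qg\|_{H^p(\cP_L)}\le Ck^p\|g\|.
\]
Now use \eqref{interp}.
\end{proof}

\begin{lemma}\label{lem:infsup}
If $\Theta<\pi$ and $kh$ is sufficiently small, then every $u_h\in V_h$ satisfies
\[
\tn{u_h}\le CN,\qquad N:=\sup_{0\ne v_h\in V_h}\frac{|\sA^\sharp(u_h,v_h)|}{\tn{v_h}} .
\]
\end{lemma}
\begin{proof}
Test with $I_h(e^{i\phi}\bar u_h)$. By Lemma~\ref{lem:phase} and \eqref{super},
\[
c\|\curl u_h\|^2\le CN\tn{u_h}+C\|u_h\|\,\|\curl u_h\|+Ck^2\|u_h\|^2 .
\]
Hence
\begin{equation}\label{garding}
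\tn{u_h}\le C(N+k\|u_h\|).
\end{equation}

To estimate $\|u_h\|$, let $g_h=I_h(e^{-i\phi}\bar u_h)$. For small $h$ we have $\|u_h\|^2\le C|\langle u_h,g_h\rangle|$ and $\tn{g_h}\le C\tn{u_h}$. Using Lemma~\ref{lem:discrete}, write $g_h=n_h+(I_hz-z)+z$. Then $k\|z\|+\tn{n_h}\le C\tn{u_h}$, and
\begin{align*}
k^2|\langle u_h,n_h\rangle|&=|\sA^\sharp(u_h,n_h)|\le CN\tn{u_h},\\
k^2|\langle u_h,I_hz-z\rangle|&\le Ckh\tn{u_h}^2 .
\end{align*}

For the third term let $w=(T^\sharp)^{-1}z$, so that $k^2\langle u_h,z\rangle=\sA^\sharp(u_h,w)$. By \eqref{sharp}, $\tn w+k\|Tw\|\le C\tn{u_h}$. The field $w+z=Tw+Q^2w$ lies in the range of $T$ and in $H_0(\curl;\Omega_L)$. Therefore Lemma~\ref{lem:reg} with $m=1$ applies to $(w+z,0)$. It also applies to $(0,\mu^{-1}\curl w)$. Together with \eqref{decomp}, this gives
\[
\|w\|_{H^1(\cP_L)}+k^{-1}\|\curl w\|_{H^1(\cP_L)}\le C\tn{u_h}.
\]
By \eqref{interp}, $\tn{w-I_hw}\le Ckh\tn{u_h}$. Splitting $w=I_hw+(w-I_hw)$ and adding the three terms, we find
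\[
k^2\|u_h\|^2\le CN\tn{u_h}+Ckh\tn{u_h}^2 .
\]
Insert this into \eqref{garding} and take $kh$ small.
\end{proof}

By Lemma~\ref{lem:infsup}, the Galerkin projection $\Pi_h$ onto $V_h$ for the symmetric form $\sA^\sharp$ is well defined and quasi-optimal. For $v\in H_0(\curl;\Omega_L)$ and $g\in L^2$,
\[
k^2\langle Q(v-\Pi_hv),g\rangle=\sA^\sharp\big(v-\Pi_hv,\ (I-I_h)Q(T^\sharp)^{-1}g\big).
\]
Lemma~\ref{lem:Q} and \eqref{sharp} then give
\begin{equation}\label{nitsche}
k\|Q(v-\Pi_hv)\|\le C(kh)^p\tn{v-\Pi_hv}.
\end{equation}

\subsection{Preasymptotic finite element error estimates}

\begin{theorem}\label{thm:fem}
Suppose $\Theta<\pi$. There are constants $k_0,c_1,C$ with the following property. If $k\ge k_0$, \eqref{cond} holds, and
\[
kM_k(kh)^{2p}\le c_1,
\]
then \eqref{galerkin} has a unique solution for every $\hat E\in H_0(\curl;\Omega_L)$, and
\begin{equation}\label{qo}
\tn{\hat E-E_h}\le C\big(1+kM_k(kh)^p\big)\inf_{v_h\in V_h}\tn{\hat E-v_h}.
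\end{equation}
\end{theorem}
\begin{proof}
Since $kM_k\ge c$, the mesh condition makes $kh$ small. Let $E_h$ be a solution, let $e=\hat E-E_h$, and let $v_h\in V_h$. Given $g\in L^2$, put $w=Q(T-1)^{-1}g$ and $r=w-\Pi_hw$. By \eqref{T1} and Lemma~\ref{lem:Q},
\[
\tn r\le Ck(kh)^p\,kM_k\|g\|.
\]
The two Galerkin orthogonalities give
\[
k^2\langle Qe,g\rangle=\sA(e,w)=\sA(e,r)=\sA^\sharp(\hat E-v_h,r)-k^2\langle Qe,Qr\rangle .
\]
Using \eqref{nitsche} and taking the supremum over $g$, we obtain
\[
k\|Qe\|\le CkM_k(kh)^p\tn{\hat E-v_h}+CkM_k(kh)^{2p}\,k\|Qe\|.
\]
The last term is absorbed when $c_1$ is small. Next, for all $w_h\in V_h$,
\[
\sA^\sharp(E_h-v_h,w_h)=\sA^\sharp(\hat E-v_h,w_h)-k^2\langle Qe,Qw_h\rangle .
\]
Lemma~\ref{lem:infsup} yields $\tn{E_h-v_h}\le C(\tn{\hat E-v_h}+k\|Qe\|)$, and \eqref{qo} follows. Taking $\hat E=0$ proves uniqueness, and hence existence.
\end{proof}

\begin{corollary}\label{cor}
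Under the assumptions of Theorem~\ref{thm:fem}, let $F=(f/k,0)$, where $f\in H^p(\R^3)^3$ has compact support in $B_l\setminus\Sigma$. Let $E$ and $\hat E$ be the electric fields of \eqref{model} and \eqref{pml}. Then
\[
\tn{E-E_h}_{\Omega_l}\le CM_k\Big((kh)^p+kM_k(kh)^{2p}+kM_ke^{-k\Phi}\Big)\sum_{j=0}^pk^{-j}\|f\|_{H^j}.
\]
\end{corollary}
\begin{proof}
Denote the sum by $\|f\|_{p,k}$. The field $U'=\hat U+F/k=k^{-1}\cN\hat U$ is solenoidal. For $j\le p$, induction gives
\[
\cN^jU'=k^jU'+\sum_{m=1}^jk^{j-m-1}\cD^mF .
\]
Lemma~\ref{lem:reg} and Theorem~\ref{thm:main} show that $\|\hat U\|_{H^p(\cP_L)}\le Ck^{p-1}M_k\|f\|_{p,k}$. Since $\curl\hat E=ik\mu\hat H$, \eqref{interp} gives $\tn{\hat E-I_h\hat E}\le C(kh)^pM_k\|f\|_{p,k}$. Combine this with \eqref{qo} and \eqref{trunc}.
\end{proof}

If $M_k\le C$, the discretization error is $O((kh)^p+k^{2p+1}h^{2p})$. This is the bound known for radial layers \cite{CGS}.

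\section{Instability beyond the critical angle}\label{sec:unstable}

This section shows that the hypothesis $\Theta<\pi$ cannot be relaxed, apart from the case of equality. We take $p=1$ and no scatterer. The continuous problem is then stable for every $k\ge1$, by Theorem~\ref{thm:empty}. Let $\gamma_h$ be the inf-sup constant of $\sA$ on $V_h$.

Suppose $\Theta>\pi$, and label the axes so that $2\theta_1+\delta_2>\pi$. Choose a point $x_1^0$ near which $\alpha_1$ is smooth and at which $2\arg\alpha_1+\delta_2>\pi$. Since $\sigma_2$ is even, there is a point $x_2^0$ across which $\arg\alpha_2$ increases by $\delta_2$. Write
\[
\alpha=\alpha_1(x_1^0),\qquad\alpha^\pm=\alpha_2(x_2^0\pm0),\qquad y=h^{-1}\big(x-(x_1^0,x_2^0,0)\big).
\]
For $|x_3|<l_3$, the tensor $\Lambda=\dg(\alpha_2/\alpha_1,\ \alpha_1/\alpha_2,\ \alpha_1\alpha_2)$ is independent of $x_3$.

\subsection{A nodal function with zero energy}
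For $\eta>0$, $0<t<1$, and small $\epsilon>0$, define
\[
\cW=\{0<y_1,y_3<1,\ -\eta-y_3<y_2<\eta+y_1\},\qquad z=\big(\epsilon t,\,0,\,\epsilon(1-t)\big).
\]
Let $\varphi$ equal $1$ at $z$, vanish on $\partial\cW$ and outside $\cW$, and be affine on each pyramid with apex $z$ over a face of $\cW$.

\begin{lemma}\label{lem:zero}
There are $\epsilon>0$ and a compact rectangle in $(0,1)\times(0,\infty)$ with the following property. For all small $h$, some $(t,\eta)$ in this rectangle satisfies $\int\Lambda\nabla\varphi\cdot\nabla\varphi=0$.
\end{lemma}
\begin{proof}
Consider a pyramid with base $S$, unit normal $\nu$, and height $h_S$. For constant $\Lambda$, it contributes $|S|\,\Lambda\nu\cdot\nu/(3h_S)$ to the integral in the variable $y$. Only the faces $y_1=0$ and $y_3=0$ are close to $z$. The interface $y_2=0$ cuts the first into areas $\eta+\frac12$ below and $\eta$ above. It cuts the second into areas $\eta$ below and $\eta+\frac12$ above. Therefore, uniformly for $0<t<1$ and for $\eta$ in compact subsets of $(0,\infty)$,
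\begin{gather}
3\epsilon t(1-t)\int\Lambda\nabla_y\varphi\cdot\nabla_y\varphi\,dy=(1-t)w_1+tw_3+O(\epsilon+h),\label{energy}\\
w_1=\frac{(\eta+\frac12)\alpha^-+\eta\alpha^+}{\alpha},\qquad w_3=\alpha\big(\eta\alpha^-+(\eta+\tfrac12)\alpha^+\big).\notag
\end{gather}

The continuous function $\Delta(\eta)=\arg w_3-\arg w_1$ satisfies
\[
\Delta(0)=2\arg\alpha+\delta_2\in(\pi,2\pi),\qquad \Delta(\infty)=2\arg\alpha\in(0,\pi).
\]
Choose $0<\eta_1<\eta_2$ with $\Delta(\eta_1)\in(\pi,2\pi)$ and $\Delta(\eta_2)\in(0,\pi)$. As $t$ goes from $0$ to $1$, the argument of $(1-t)w_1+tw_3$ increases by $\Delta(\eta_2)$ when $\eta=\eta_2$, and by $\Delta(\eta_1)-2\pi$ when $\eta=\eta_1$. Also $w_1$ and $w_3$ never vanish. So this map has winding number $\pm1$ along the boundary of $[0,1]\times[\eta_1,\eta_2]$.

The same is true of $[t_0,1-t_0]\times[\eta_1,\eta_2]$ for small $t_0>0$. Fix $\epsilon$ small. For small $h$, the left side of \eqref{energy} is continuous on this rectangle and has the same winding number. Hence it has a zero.
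\end{proof}

\subsection{The unstable meshes}

\begin{theorem}\label{thm:unstable}
Suppose $\Theta>\pi$, $p=1$, and there is no scatterer. There is a family of fitted, quasi-uniform, shape-regular meshes of straight tetrahedra, independent of $k$, with $h\to0$ and
\[
\gamma_h\le Ckh^{1/2}\qquad\text{for all }k\ge1 .
\]
Consequently, fix any $k\ge1$ and let $h$ be small. Then either \eqref{galerkin} is singular, or there is an $\hat E$ with
\[
\tn{\hat E-E_h}\ge c_kh^{-1/2}\inf_{v_h\in V_h}\tn{\hat E-v_h}>0,
\]
where $c_k>0$ is independent of $h$.
\end{theorem}
\begin{proof}
\emph{The mesh.} Take $\cW$ and $z$ from Lemma~\ref{lem:zero}, and fix $H>\eta_2+1$. Choose a fitted tensor grid with steps comparable to $h$ that contains a row of blocks
\[
[0,1]\times[-H,H]\times[j-1,j],\qquad j=1,\dots,N,
\]
in the variable $y$. Each block consists of two grid cells, $N\asymp h^{-1}$, and the row lies in $|x_3|<l_3$.

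In the first block, triangulate the faces of $\cW\cap\{\pm y_2>0\}$ that are not in the plane $y_2=0$, using only their vertices. Join these triangles to $z$. Triangulate the two remaining convex parts of the block compatibly, by coning from their centroids. Fill the other blocks by successive reflections in the planes $y_3=j$. Finally, cone every remaining grid face from its center over the nodes on its boundary, and then every remaining cell from its center.

The resulting mesh is conforming and fitted. All the shapes lie in a compact family of nondegenerate tetrahedra, so the mesh is quasi-uniform and shape-regular. Its largest diameter is comparable to $h$.

\emph{An almost singular mode.} Let $\varphi_j$ be the copy of $\varphi$ in block $j$. It is the piecewise linear nodal basis function of a mesh vertex. Put
\[
q_h=\sum_{j=1}^N(-1)^j\varphi_j,\qquad u_h=\nabla q_h\in V_h .
\]
The supports of the $\varphi_j$ have disjoint interiors, so $\|u_h\|^2\asymp Nh\asymp1$.

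Let $\lambda_v$ be the nodal basis function of a vertex $v$, and consider $(\Lambda u_h,\nabla\lambda_v)$. It vanishes at the apex of each $\varphi_j$, by Lemma~\ref{lem:zero} and reflection. Every other vertex of the tetrahedra supporting $\varphi_j$ lies on one of the planes $y_3=j-1$ and $y_3=j$. On a plane shared by two blocks, their contributions cancel. Indeed, the two blocks are mirror images, $q_h$ is odd across the plane, and $\Lambda$ is diagonal and independent of $x_3$.

Only a bounded number of vertices at the two ends of the row remain, and each contributes $O(h)$. Let $r_h\in H_0^1(B_L)$ be piecewise linear. An inverse inequality and the Sobolev inequality give
\[
|(\Lambda u_h,\nabla r_h)|\le Ch\|r_h\|_{L^\infty}\le Ch^{1/2}\|r_h\|_{L^6}\le Ch^{1/2}\|\nabla r_h\|.
\]

Now let $v_h\in V_h$, and write $v_h=I_hw+n_h$ as in Lemma~\ref{lem:discrete}. Since $B_L$ is a box, $n_h=\nabla r_h$ for such an $r_h$, and $\|\nabla r_h\|\le C\tn{v_h}$. The row has volume $O(h^2)$, so H\"older's inequality and \eqref{decomp} give
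\[
|(\Lambda u_h,I_hw)|\le C\big(h^{2/3}\|w\|_{L^6}+\|w-I_hw\|\big)\le Ch^{2/3}\tn{v_h}.
\]
Therefore
\[
|\sA(u_h,v_h)|=k^2|(\Lambda u_h,v_h)|\le Ck^2h^{1/2}\tn{v_h}.
\]
As $\tn{u_h}\asymp k$, we obtain $\gamma_h\le Ckh^{1/2}$.

\emph{Failure of quasi-optimality.} Suppose the Galerkin projection $P_h$ of $\sA$ exists. For $w_h\in V_h$, symmetry gives $\sA(w_h,v)=\sA(w_h,P_hv)$. Hence $\gamma_L\le\|P_h\|\gamma_h$, where the operator norm is taken in $\tn\cdot$. By Theorem~\ref{thm:empty}, $\gamma_L>0$. So $\|I-P_h\|\ge c_kh^{-1/2}$ for small $h$, which is the last claim.
\end{proof}

For constant absorption, Theorems~\ref{thm:main}, \ref{thm:fem}, and~\ref{thm:unstable} give the following picture at high frequency. The UPML problem is stable for every $\sigma_0>0$. Its lowest-order edge element approximation is stable on all sufficiently fine fitted shape-regular meshes if $\sigma_0<\sqrt3$, and not if $\sigma_0>\sqrt3$. A continuous profile removes the restriction. We have not settled the case $\Theta=\pi$, nor the instability for $p\ge2$.

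\begin{thebibliography}{99}
\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge, and V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci., 21 (1998), pp.~823--864.
\bibitem{AGS} M. Averseng, J. Galkowski, and E. A. Spence, \emph{Cartesian PML truncation for the Helmholtz equation is exponentially accurate at high frequency}, arXiv:2609.11343.
\bibitem{Ber} J.-P. B\'erenger, \emph{A perfectly matched layer for the absorption of electromagnetic waves}, J. Comput. Phys., 114 (1994), pp.~185--200.
\bibitem{BCC} A.-S. Bonnet-Ben Dhia, C. Carvalho, and P. Ciarlet, Jr., \emph{Mesh requirements for the finite element approximation of problems with sign-changing coefficients}, Numer. Math., 138 (2018), pp.~801--838.
\bibitem{BP12} J. H. Bramble and J. E. Pasciak, \emph{Analysis of a Cartesian PML approximation to the three dimensional electromagnetic wave scattering problem}, Int. J. Numer. Anal. Model., 9 (2012), pp.~543--561.
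\bibitem{CGS} T. Chaumont-Frelet, J. Galkowski, and E. A. Spence, \emph{Sharp error bounds for edge-element discretisations of the high-frequency Maxwell equations}, arXiv:2408.04507.
\bibitem{CMS} T. Chaumont-Frelet, A. Moiola, and E. A. Spence, \emph{Explicit bounds for the high-frequency time-harmonic Maxwell equations in heterogeneous media}, arXiv:2301.07092.
\bibitem{CMM} R. R. Coifman, A. McIntosh, and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math., 116 (1982), pp.~361--387.
\bibitem{Dah} B. E. J. Dahlberg, \emph{Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain}, Studia Math., 67 (1980), pp.~297--314.
\bibitem{Gal} J. Galkowski, \emph{Frequency-explicit error analysis for the Helmholtz FEM with a Cartesian PML}, arXiv:2612.07684.
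\bibitem{GS} J. Galkowski and E. A. Spence, \emph{Sharp preasymptotic error bounds for the Helmholtz $h$-FEM}, SIAM J. Numer. Anal., 63 (2025).
\bibitem{Halla} M. Halla, \emph{Analysis of radial complex scaling methods: scalar resonance problems}, SIAM J. Numer. Anal., 59 (2021).
\bibitem{Hip} R. Hiptmair, \emph{Finite elements in computational electromagnetism}, Acta Numer., 11 (2002), pp.~237--339.
\bibitem{Ken} C. E. Kenig, \emph{Weighted $H^p$ spaces on Lipschitz domains}, Amer. J. Math., 102 (1980), pp.~129--163.
\bibitem{LWY} Y. Li, Y. Wang, and J. You, \emph{Wavenumber-explicit stability and high-order finite element analysis of Helmholtz scattering with uniaxial PML truncation}, arXiv:2612.03546.
\bibitem{LLW} W. Lu, J. Lai, and H. Wu, \emph{On wellposedness and convergence of UPML method for analyzing wave scattering in layered media}, arXiv:1910.13932.
\bibitem{MW} J. M. Melenk and D. W\"org\"otter, \emph{Regularity of vector fields with piecewise regular curl and divergence}, arXiv:2408.16556.
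\bibitem{Monk} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, 2003.
\bibitem{OSWZ} I. Oltman, E. A. Spence, J. Wunsch, and Y. J. Zou, \emph{Maxwell's equations in exterior domains: nontrapping resolvent estimates and analysis of PML truncation}, arXiv:2612.07811.
\bibitem{Sacks} Z. S. Sacks, D. M. Kingsland, R. Lee, and J.-F. Lee, \emph{A perfectly matched anisotropic absorber for use as an absorbing boundary condition}, IEEE Trans. Antennas Propag., 43 (1995), pp.~1460--1463.
\bibitem{WZ} Y. Wang and W. Zheng, \emph{Wavenumber-explicit stability and preasymptotic error analysis of UPML finite element method for obstacle scattering problems}, arXiv:2607.20331.
\bibitem{Web} C. Weber, \emph{Regularity theorems for Maxwell's equations}, Math. Methods Appl. Sci., 3 (1981), pp.~523--536.
\bibitem{WD} S. Wen and Y. Du, \emph{Optimal stability estimates and preasymptotic error analysis of the CIP-FEM for the Helmholtz equation with uniaxial perfectly matched layers}, arXiv:2611.06288.
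\end{thebibliography}

\end{document}
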